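\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\title{Trees of tangles without finite crossing~numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the thin splinter lemma of Elbracht, Kneip and Teegen to families in which a separation may cross infinitely many others. This gives canonical trees of tangles in all connected graphs that exclude a single infinite graph, which itself has none, as a topological minor. We also show that, if canonicity is not required, robust principal profiles have a tree of tangles in every limit-closed distributive universe, and hence in every infinite matroid.
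\end{abstract}

\section{Introduction}

The tree-of-tangles theorem of Robertson and Seymour~\cite{GMX} says that the tangles of a finite graph can be told apart by a nested set of separations. It holds more generally for robust profiles in finite submodular universes, and the nested set can be chosen canonically, that is, by a construction that commutes with isomorphisms~\cite{DHL}. By a \emph{tree of tangles} for a set $\cP$ of profiles we mean a nested set of separations that efficiently distinguishes every two distinguishable profiles in $\cP$, and each of whose elements efficiently distinguishes two of them. (See Section~\ref{sec:terms} for definitions.)

Elbracht, Kneip and Teegen~\cite{EKT} gave two abstract tools for constructing trees of tangles in infinite separation systems. Their profinite splinter lemma asks that the sets of separations involved be closed. Their thin splinter lemma asks that each separation cross only finitely many others of at most its own order, and its conclusion is canonical:

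\begin{THM}[Thin splinter lemma, {\cite[Theorem~1.2]{EKT}}]\label{thm:thin}
Let $\sim$ be a reflexive symmetric relation, and $(\cA_i\mid i\in I)$ a family that thinly splinters with respect to it. Then $\bigcup_i\cA_i$ has a canonical subset of pairwise related elements that meets every~$\cA_i$.
\end{THM}

It follows that connected locally finite graphs have canonical trees of tangles~\cite[Theorem~6.6]{EKT}; see also~\cite{CHM}. The later canonical constructions of Carmesin and Kurkofka~\cite{CK} and of Jacobs and Knappe~\cite{JK} assume local finiteness too. For arbitrary graphs one has non-canonical trees of tangles, due to Carmesin~\cite{Carmesin}, and two canonical substitutes: trees of tree-decompositions~\cite{CHM} and nested sets of separators~\cite{EKT}. An example of Dunwoody and Kr\"on~\cite{DK} shows that canonical trees of tangles need not exist. In abstract universes, Elm and Heine~\cite{EH} dispensed with finite crossing numbers for profiles that are closed under limits, a condition which in general excludes ends.

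In this paper we weaken the finiteness assumption of Theorem~\ref{thm:thin} while keeping its conclusion, and we remove it for the question of existence. For the first task we group separations into complete sublattices, which we call \emph{boxes}, and count crossings only between boxes. There is one obstruction to passing canonically from boxes back to separations. It is a two-way infinite chain of boxes that we call \emph{twisted}.

\begin{THM}[Box splinter lemma]\label{thm:box}
Let $(\cA_i\mid i\in I)$ be a thinly splintering family of sets of boxes in a complete universe. If these boxes and their inverses contain no twisted chain, then there is a canonical nested set of separations which, for every $i\in I$, meets a box in~$\cA_i$.
\end{THM}

Theorem~\ref{thm:thin} is the case in which every box has one element. We prove Theorem~\ref{thm:box} in Section~\ref{sec:box}, by combining that case with a new selection lemma. In Section~\ref{sec:closed} we use the selection lemma to find canonical trees of tangles for closed profiles.

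The main application, in Section~\ref{sec:graphs}, is to graphs. Given two distinct ends of a graph $G$, let $Z$ be the finite set of vertices that dominate both. We call the ends \emph{tied} if $G-Z$ is disconnected and both ends live in the same component of it.

\begin{THM}\label{thm:graphs}
In a connected graph without tied ends, every set of robust principal profiles has a canonical tree of tangles.
\end{THM}

This covers every connected graph in which no vertex dominates two ends. Besides the locally finite graphs, it thus covers the rayless and the one-ended graphs of any cardinality. It is also best possible, in the following sense. Let $F$ be obtained from a double ray by adding a vertex $z$ adjacent to all its vertices, and then a leaf at~$z$. With a ray in place of the leaf this is the example of Dunwoody and Kr\"on.

\begin{COR}\label{cor:F}
A connected graph $G$ contains no subdivision of $F$ if and only if, in every connected topological minor of $G$, every set of robust principal profiles has a canonical tree of tangles.
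\end{COR}

Our second main result concerns existence. We extend the notion of a principal profile from graphs to abstract universes, by asking that it be closed under suprema of stars rather than of chains. In Section~\ref{sec:principal} we prove:

\begin{THM}\label{thm:principal}
In a limit-closed universe, every set of robust principal profiles has a tree of tangles.
\end{THM}

Here nothing is assumed about crossing numbers, and the profiles need not be closed. For graphs, Theorem~\ref{thm:principal} is Carmesin's theorem. But it applies equally to infinite matroids, a setting suggested in~\cite[Section~6.1]{EKT}. There we can say exactly when all the tangles can be distinguished (Section~\ref{sec:matroids}):

\begin{COR}\label{cor:matroids}
The principal tangles of any matroid have a tree of tangles. The set of all its tangles has one if and only if all of them are principal.
\end{COR}

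Our complete and limit-closed universes are distributive by definition, which is not required in~\cite{EH} or in the profinite splinter lemma. We also do not characterise the individual graphs that have canonical trees of tangles, a property which depends on their automorphisms as well as on their separations.

\section{Terminology and basic facts}\label{sec:terms}

We follow~\cite{DiestelBook} for graphs and~\cite{ASS,EKT} for separations, except that all our separations are oriented.

\subsection{Universes and profiles}

A \emph{universe} is a lattice $U$ with an order-reversing involution $s\mapsto s^*$. Its elements are \emph{separations}. Two separations $s,t$ are \emph{nested} if $t$ is comparable with $s$ or with $s^*$, and otherwise they \emph{cross}. A \emph{star} is a set $\sigma$ such that $s\le t^*$ for all distinct $s,t\in\sigma$. We call $U$ \emph{complete} if every $D\sub U$ has a supremum and $s\wedge\bigvee D=\bigvee_{d\in D}(s\wedge d)$ for all~$s$. The involution then gives the dual law as well. For $O\sub U$ we put
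\[ U_O:=\{s\in U\mid r\le s\text{ or }r\le s^*\text{ for every }r\in O\}. \]
This set is closed under inversion and under arbitrary suprema and infima.

A \emph{limit-closed universe} is a complete universe with an \emph{order function} $|\cdot|\colon U\to\N_0\cup\{\infty\}$ such that
\[ |s|=|s^*|,\qquad |s\vee t|+|s\wedge t|\le|s|+|t|,\qquad \bigl|\textstyle\bigvee\cC\bigr|\le\sup_{t\in\cC}|t| \]
for all $s,t\in U$ and all non-empty chains~$\cC$. By Iwamura's lemma (see~\cite{Markowsky}), a subset of $U$ that contains the suprema of its non-empty chains also contains those of its directed subsets. So the last inequality holds for directed sets too. Together with the distributive law it gives, for non-empty chains $\cC$ and $k\in\N_0$:
\begin{equation}\label{eq:lsc}
\text{if }\bigl|s\wedge\textstyle\bigvee\cC\bigr|\ge k,\text{ then }|s\wedge t|\ge k\text{ for some }t\in\cC.
\end{equation}
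The separations $(A,B)$ of a graph, of finite or infinite order $|A\cap B|$, form a limit-closed universe with $\bigvee_j(A_j,B_j)=(\bigcup_jA_j,\bigcap_jB_j)$. So do the subsets of the ground set of a matroid, with its connectivity function~\cite{BW}.

For $k\in\N\cup\{\aleph_0\}$, a \emph{$k$-profile} is a set $P$ of separations of order less than $k$ such that, for all $s,t$ of order less than~$k$:
\begin{itemize}[nosep]
\item $s\in P$ if and only if $s^*\notin P$;
\item if $s\le t\in P$, then $s\in P$;
\item if $s,t\in P$ and $|s\vee t|<k$, then $s\vee t\in P$.
\end{itemize}
A \emph{profile} is a $k$-profile for some~$k$. These are the regular profiles of~\cite{EKT}. A separation $s$ \emph{distinguishes} two profiles if one contains $s$ and the other~$s^*$. It does so \emph{efficiently} if it has minimum order with this property. A profile $P$ is \emph{robust} if it contains $s\vee t$ or $s\vee t^*$ whenever $s\in P$, the order of $t$ is finite, and both these joins have order less than~$|s|$.

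A profile $P$ is \emph{closed} if it contains the supremum of every non-empty chain in $P$ of bounded order. We call $P$ \emph{principal} if it satisfies the following weaker condition: whenever $a\in P$ and $\sigma\sub P$ is a star such that the separations $a\vee\bigvee\tau$, for finite $\tau\sub\sigma$, lie in $P$ and have bounded order, then $a\vee\bigvee\sigma\in P$.

In a graph $G=(V,E)$ this agrees with the usual definition. Say that $P$ \emph{lives in} a component $C$ of $G-X$ if $(V\sm C,\,C\cup X)\in P$.

\begin{LEM}
A $k$-profile $P$ of $G$ is principal if and only if it lives in a component of $G-X$ for every set $X$ of fewer than $k$ vertices.
\end{LEM}

\begin{proof}
Suppose $P$ lives in no component $C$ of $G-X$. Then the separations $(C\cup X,V\sm C)$ form a star in $P$, whose finite joins with $(X,V)\in P$ all have separator~$X$. The full join is $(V,X)\notin P$, so $P$ is not principal.

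For the converse, let $a=(A,B)$ and $\sigma$ be as in the definition. Write $b_\tau:=a\vee\bigvee\tau$, and let $X$ be the separator of $b_\sigma$; then $|X|<k$. Consider a vertex in the separator of some $b_\tau$ but not in $A\cap B$. It lies in $B$ and in both sides of some $t\in\tau$. As $\sigma$ is a star, it lies in the second side of every element of $\sigma$, and hence in~$X$. So the separators of all the $b_\tau$ lie in the finite set $(A\cap B)\cup X$. For all sufficiently large finite $\tau$, the separations $b_\tau$ and $b_\sigma$ agree on this set, and so $b_\tau$ has separator~$X$. If $P$ lives in the component $C$ of $G-X$, these $b_\tau\in P$ satisfy $b_\tau\le(V\sm C,C\cup X)$. Hence so does $b_\sigma$, and $b_\sigma\in P$.
\end{proof}

\subsection{Classes and splits}\label{sec:classes}

Let $\cP$ be a set of robust principal profiles in a limit-closed universe~$U$. As in~\cite{DHL,EH} we treat one order at a time, and as in~\cite{EH} we record a separation by the bipartition of profiles it induces.

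A \emph{$k$-class} is a maximal set $\cQ\sub\cP$ of profiles that orient all separations of order at most $k$ and agree on those of order less than~$k$. Fix such a class. For $|s|\le k$ let
\[ [s]:=\{P\in\cQ\mid s^*\in P\}. \]
The map $s\mapsto[s]$ is monotone, and $[s^*]$ is the complement of $[s]$ in~$\cQ$. A subset of $\cQ$ is \emph{proper} if it is neither $\emptyset$ nor~$\cQ$. If $[s]$ is proper, we call it a \emph{split} and $s$ a \emph{lift} of it. Lifts have order exactly $k$, and they distinguish profiles in $\cQ$ efficiently. A split \emph{cuts} a set if both it and its complement meet that set. Two splits \emph{cross} if one cuts both the other and its complement.

We shall often use the next lemma without reference.

\begin{LEM}\label{lem:corner}
Let $s$ and $t$ have order at most~$k$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $|s\vee t|\le k$, then $[s\vee t]=[s]\cup[t]$. If $|s\wedge t|\le k$, then $[s\wedge t]=[s]\cap[t]$.
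\item If $[s]\cap[t]$ is proper, then $|s\wedge t|\ge k\ge|s\vee t|$. If $[s]\cup[t]$ is proper, then $|s\vee t|\ge k\ge|s\wedge t|$.
\end{enumerate}
\end{LEM}

\begin{proof}
Part (i) is immediate from the definition of a profile. The lower bounds in (ii) follow from (i), since lifts have order~$k$. The upper bounds then follow by submodularity.
\end{proof}

\begin{LEM}\label{lem:absorb}
Let $a$ be a lift and $\sigma$ a star such that $|c|\le k$, $[c]\sub[a]$ and $|a\vee c|\le k$ for all $c\in\sigma$. Then $a\vee\bigvee\sigma$ is a lift of~$[a]$.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:corner}, $a\vee\bigvee\tau$ is a lift of $[a]$ for each finite $\tau\sub\sigma$. So $a\vee\bigvee\sigma$ has order at most~$k$. It lies in every $P\in\cQ\sm[a]$, since $P$ is principal.
\end{proof}

\begin{LEM}\label{lem:star}
Let $O$ be a nested subset of a profile, and suppose every element of $O$ distinguishes two profiles. Then the sets $\{r'\in O\mid r'\ge r\}$ with $r\in O$ are chains, and their suprema form a star~$\hat O$.
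\end{LEM}

\begin{proof}
As $O$ lies in a profile, no $r',r''\in O$ satisfy $r'^*\le r''$. Incomparable $r',r''\in O$ therefore satisfy $r'\le r''^*$. They have no common lower bound $r\in O$, since $r\le r^*$ would prevent $r$ from distinguishing two profiles. So the given sets are chains. If two of them meet, they have the same supremum. If not, each element of one is incomparable with each element of the other, and their suprema $c,c'$ satisfy $c\le c'^*$.
\end{proof}

All our trees of tangles will be unions of nested sets $\emptyset=N_0\sub N_1\sub\cdots$. The set $N_k$ will consist of separations of order less than $k$ that each distinguish two profiles in $\cP$ efficiently, and it will contain one for every pair that can be distinguished at such an order.

Given $N_k$ and a $k$-class $\cQ$, let $R$ be the set of those elements of $N_k$, and inverses of such elements, that lie in the profiles in~$\cQ$. A \emph{solution} for $\cQ$ is a nested set of lifts in $U_R$ that distinguishes every two profiles in $\cQ$ which some lift distinguishes.

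If we add to $N_k$ a solution for every $k$-class, we obtain a valid set~$N_{k+1}$. Indeed, let $s$ and $s'$ come from the solutions for distinct classes. Then some $r$ belongs to the set $R$ of the first class while $r^*$ belongs to that of the second. So $r\le s$ and $r^*\le s'$ after suitable inversions, and $s$ and $s'$ are nested. It therefore suffices to find solutions, and if these are canonical then so is the tree of tangles.

The restriction to $U_R$ loses no splits:

\begin{LEM}\label{lem:lower}
For every lift $a$ there are suprema $y,z$ of subsets of $R$ such that $(a\vee y)\wedge z^*$ is a lift of $[a]$ in~$U_R$.
\end{LEM}

\begin{proof}
Every $r\in R$ satisfies
\begin{equation}\label{eq:solid}
|a\wedge r|\ge|r|\quad\text{or}\quad|a^*\wedge r|\ge|r|.
\end{equation}
For $r$ efficiently distinguishes some $P\ni r^*$ and $P'\ni r$ in~$\cP$. If \eqref{eq:solid} failed, then by robustness $P$ would contain $r^*\vee a$ or $r^*\vee a^*$, and this would distinguish $P$ from $P'$ at a lower order.

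For each $c\in\hat R$ fix a chain $\cC_c\sub R$ with supremum~$c$. Then $|c|<k$, so $[c]$ is not proper. Suppose $[c]=\cQ$. Then $|a^*\wedge c|\ge k$, and by \eqref{eq:lsc} some $r\in\cC_c$ has $|a^*\wedge r|\ge k$. As $[r]=\emptyset$ we also have $|a^*\vee r|\ge k$, which contradicts submodularity since $|r|<k$. Thus $[c]=\emptyset$.

Let $\sigma$ be the set of all $c\in\hat R$ such that $|a\wedge r|\ge|r|$ for cofinally many $r\in\cC_c$. These $r$ satisfy $|a\vee r|\le k$, so $|a\vee c|\le k$. With $y:=\bigvee\sigma$, Lemma~\ref{lem:absorb} shows that $b:=a\vee y$ is a lift of~$[a]$.

Now let $c\in\hat R\sm\sigma$. All $r\in\cC_c$ satisfy $r\le y^*$, and hence $b^*\wedge r=a^*\wedge r$. By \eqref{eq:solid}, all sufficiently large $r\in\cC_c$ thus have $|b^*\wedge r|\ge|r|$, and so $|b^*\vee r|\le k$. Hence $|b^*\vee c|\le k$. With $z:=\bigvee(\hat R\sm\sigma)$, Lemma~\ref{lem:absorb} shows that $b^*\vee z$ is a lift of~$[a^*]$. Its inverse lies between $y$ and $z^*$, and therefore in~$U_R$.
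\end{proof}

\section{The box splinter lemma}\label{sec:box}

We first recall the hypothesis of Theorem~\ref{thm:thin}. Let $(\cA_i\mid i\in I)$ be a family of non-empty sets, with an order $|i|\in\N_0$ for each index. Let $\sim$ be a reflexive symmetric relation on their union $\cA$, and say that unrelated elements \emph{cross}. A \emph{corner} of $a$ and $b$ is any $c\in\cA$ such that everything crossing $c$ crosses $a$ or~$b$. The \emph{$k$-crossing number} of $a$ counts the elements of $\bigcup_{|i|=k}\cA_i$ that cross~$a$. The family \emph{thinly splinters} if, for all $a\in\cA_i$ and $b\in\cA_j$:
\begin{enumerate}[label=(T\arabic*),nosep]
\item the $k$-crossing number of $a$ is finite for each $k\le|i|$;
\item if $a,b$ cross and $|i|<|j|$, then they have a corner $c\in\cA_j$ with $c\sim a$;
\item if $a,b$ cross and $|i|=|j|=k$, then they have a corner in $\cA_i$ of smaller $k$-crossing number than $a$, or one in $\cA_j$ of smaller $k$-crossing number than~$b$.
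\end{enumerate}

Now let $U$ be a complete universe; no order function is needed in this section. A \emph{box} is a non-empty set $L\sub U$ that contains the suprema and infima of its non-empty subsets. Its \emph{inverse} is the box $L^*:=\{s^*\mid s\in L\}$. For boxes $K$ and $L$ write
\[ K\preceq L\quad\text{if}\quad s\wedge t\in K\text{ and }s\vee t\in L\text{ for all }s\in K,\ t\in L. \]
This is Veinott's strong set order, a partial order on non-empty sublattices~\cite[Section~2.4]{Topkis}. It is reversed by inversion. We call $K$ and $L$ \emph{nested} if $L$ is comparable with $K$ or with $K^*$. This is the relation $\sim$ meant in Theorem~\ref{thm:box}. Note that an element of $K$ may cross infinitely many elements of $K$, and of boxes nested with~$K$.

A chain $\cdots\prec L_{-1}\prec L_0\prec L_1\prec\cdots$ of boxes is \emph{twisted} if $\max L_{-n}\not\le\min L_n$ for every $n\ge1$.

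The idea of the next proof is easiest to see when separations are subsets of a ground set. For a fixed point of that set, the boxes that leave its side undecided form a tree-like structure, and we want to send the point to its centre. We find the centre by deleting leaves transfinitely often, and we do this for all points at once.

\begin{LEM}[Selection lemma]\label{lem:select}
Let $T$ be a nested set of boxes that is closed under inversion and contains no twisted chain. Then one can canonically choose separations $f(L)\in L$, for $L\in T$, that are pairwise nested.
\end{LEM}

\begin{proof}
All boxes in this proof lie in~$T$. For ordinals $\xi$ define recursively
\[ u_\xi(L):=\max L\;\wedge\;\bigwedge_{\eta<\xi}\Bigl(\min L\vee\bigvee_{K\prec L}u_\eta(K)\Bigr),\qquad l_\xi(L):=u_\xi(L^*)^*. \]
If $K\prec L$ and $s\in K$, then $\min L\vee s\in L$. So by induction $u_\xi(L)$ and $l_\xi(L)$ lie in~$L$. The $u_\xi(L)$ decrease with $\xi$ and the $l_\xi(L)$ increase. Hence
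\begin{equation}\label{eq:succ}
u_{\xi+1}(L)=\min L\vee\bigvee_{K\prec L}u_\xi(K),
\end{equation}
while $u_\xi(L)=\bigwedge_{\eta<\xi}u_\eta(L)$ for limits~$\xi$. Let $\theta$ be an ordinal from which on all these sequences are constant.

We claim that $u_\theta(L)\le l_\theta(L)$ for every~$L$. Call a pair $(K,L)$ with $K\preceq L$ \emph{bad} if $u_\theta(K)\not\le l_\theta(L)$. As $\min K$ lies below every element of $L$, equation \eqref{eq:succ} gives for each bad pair $(K,L)$ a bad pair $(K',L)$ with $K'\prec K$. Since $(K,L)$ is bad exactly if $(L^*,K^*)$ is, there is likewise a bad pair $(K,L')$ with $L\prec L'$. If some $(L_0,L_0)$ were bad, these two steps would produce a chain $(L_n)_{n\in\Z}$ in which all the pairs $(L_{-n},L_n)$ are bad. Such a chain is twisted, which proves the claim.

Define two elements of $L$ by
\[ f(L):=\bigvee_\xi\bigl(u_\xi(L)\wedge l_\xi(L)\bigr),\qquad g(L):=f(L^*)^*=\bigwedge_\xi\bigl(u_\xi(L)\vee l_\xi(L)\bigr). \]
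For any $\xi$ and $\eta$ we have $u_\xi(L)\le u_\eta(L)$ or $l_\xi(L)\le l_\eta(L)$. Thus $f(L)\le g(L)$.

Next let $K\prec L$; we show that $g(K)\le f(L)$. By \eqref{eq:succ} we have $u_\xi(K)\le u_{\xi+1}(L)$. Applied to $L^*\prec K^*$, it gives $l_{\xi+1}(K)\le l_\xi(L)\le l_{\xi+1}(L)$. Therefore
\begin{equation}\label{eq:step}
u_\xi(K)\wedge l_{\xi+1}(K)\le f(L).
\end{equation}
We prove by induction that $g(K)\le f(L)\vee u_\xi(K)$. This is clear for $\xi=0$, and at limits it follows from the distributive law. For successors, \eqref{eq:step} yields
\[ g(K)\le\bigl(f(L)\vee u_\xi(K)\bigr)\wedge\bigl(u_{\xi+1}(K)\vee l_{\xi+1}(K)\bigr)\le f(L)\vee u_{\xi+1}(K). \]
Finally $u_\theta(K)=u_\theta(K)\wedge l_{\theta+1}(K)\le f(L)$ by the claim and \eqref{eq:step}. So $g(K)\le f(L)$.

We have shown that $f(L)\le f(L^*)^*$ for every $L$, and that
\[ f(K)\le f(K^*)^*\le f(L)\le f(L^*)^* \]
whenever $K\prec L$. As $T$ is nested, so is the image of~$f$. The definition of $f$ involves no choices, so it commutes with isomorphisms of universes.
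\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Theorem~\ref{thm:thin} gives a canonical nested set of boxes that meets every~$\cA_i$. Add their inverses and apply Lemma~\ref{lem:select}.
\end{proof}

One-element boxes are ordered like their elements, so they never form a twisted chain. Moreover, every relation $\sim$ as above is the nestedness relation of a family of sets. To see this, represent $a\in\cA$ by the set consisting of $a$ and of all crossing pairs $\{a,b\}$, in a ground set with one further point. Thus Theorem~\ref{thm:box} contains Theorem~\ref{thm:thin} in its full generality.

\section{Applications of the box splinter lemma}

In both applications a canonical nested set of boxes is at hand, so we use Lemma~\ref{lem:select} directly. We keep the notation of Section~\ref{sec:classes}.

\subsection{Closed profiles}\label{sec:closed}

Call a split \emph{uncrossed} if it crosses no other split of its class. The use of such splits goes back to Cunningham and Edmonds~\cite{CE}. Elm and Heine~\cite{EH} showed that they distinguish closed profiles, and then chose their lifts non-canonically.

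\begin{THM}
Let $\cP$ be a set of robust closed profiles in a limit-closed universe. Suppose that no class has uncrossed splits $\cdots\subsetneq\alpha_{-1}\subsetneq\alpha_0\subsetneq\alpha_1\subsetneq\cdots$ such that, for every $n\ge1$, a lift of $\alpha_{-n}$ crosses a lift of~$\alpha_n$. Then $\cP$ has a canonical tree of tangles.
\end{THM}

\begin{proof}
Fix a class $\cQ$, and let $P,P'\in\cQ$ be distinguished by a lift. As in~\cite{EH}, use Zorn's lemma and the closedness of $P$ to find a maximal lift $s\in P$ with $s^*\in P'$. Then $[s]$ is uncrossed, for if $[t]$ crossed it, with $t\in P$ say, then $s\vee t$ would contradict the maximality of~$s$.

For each uncrossed split $\alpha$ let $L_\alpha$ be the set of its lifts in~$U_R$. This set is non-empty by Lemma~\ref{lem:lower}, and it is a box by Lemma~\ref{lem:corner} and closedness. If $\alpha\sub\beta$, then $L_\alpha\preceq L_\beta$ by Lemma~\ref{lem:corner}; the converse is clear. So these boxes are nested. Lifts $s,t$ with $[s]\subsetneq[t]$ cross unless $s\le t$, so our assumption rules out twisted chains. Lemma~\ref{lem:select} now gives a canonical solution for~$\cQ$.
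\end{proof}

\subsection{Graphs without tied ends}\label{sec:graphs}

A component $C$ of $G-X$ is \emph{tight} if $N(C)=X$. We need two known results, the second of which is obtained by applying Theorem~\ref{thm:thin} to separators.

\begin{LEM}[{\cite[2.4]{Halin}}]\label{lem:halin}
For any two vertices $v,w$ of a graph and any $k\in\N$, only finitely many inclusion-minimal $v$--$w$ separators have size at most~$k$.
\end{LEM}

\begin{THM}[{\cite[Theorem~1.3]{EKT}}]\label{thm:separators}
For every set $\cP$ of pairwise distinguishable robust profiles of a graph $G$ there is a canonical set $\cN$ of finite vertex sets with the following properties. Any two profiles in $\cP$ are efficiently distinguished by a separation with separator in $\cN$, and for all $X,Y\in\cN$ the set $Y$ meets at most one component of $G-X$.
\end{THM}

Let $G=(V,E)$ be connected and $\cP$ a set of robust principal profiles of~$G$. Indistinguishable profiles are comparable by inclusion. So by replacing $\cP$ with the set of unions of its maximal chains we may assume that its elements are pairwise distinguishable. This preserves robustness and principality, and it does not change which sets are trees of tangles. Let $\cN$ be given by Theorem~\ref{thm:separators}.

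Fix a $k$-class $\cQ$, and assume inductively that all separations in $N_k$ have their separators in~$\cN$. For $|X|=k$, call a component of $G-X$ \emph{inhabited} if a profile in $\cQ$ lives in it. If $s=(A,B)$ has separator $X$, then $[s]$ consists of the profiles that live in components contained in~$A$. Let $\cX$ be the set of all $X\in\cN$ of size $k$ for which $G-X$ has at least two inhabited components. For distinct $X,Y\in\cX$ let $C(X,Y)$ be the unique component of $G-X$ that meets~$Y$.

\begin{LEM}\label{lem:inhabited}
Let $X\in\cX$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every inhabited component of $G-X$ is tight.
\item If $X\ne Y\in\cX$ and $C'\ne C(Y,X)$ is an inhabited component of $G-Y$, then $C'\sub C(X,Y)$, and the profiles living in $C'$ live in $C(X,Y)$. In particular, $C(X,Y)$ is inhabited.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Let $P\in\cQ$ live in $C$, and put $t:=(C\cup N(C),V\sm C)$. As $(X,V)\in P$ and $t\vee(X,V)=(C\cup X,V\sm C)\notin P$, we have $P\in[t]$. If $C$ is not tight, then $|t|<k$ and hence $[t]=\cQ$. But then all of $\cQ$ lives in $C$, contrary to $X\in\cX$.

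(ii) The component $C'$ avoids $X$, and by (i) it has a neighbour in $Y\sm X$. So it lies in $C:=C(X,Y)$, and $(C'\cup Y,V\sm C')\le(C\cup X,V\sm C)$.
\end{proof}

For $X\in\cX$ and an inhabited component $C$ of $G-X$, let $L(X,C)$ be the set of all $(A,B)\in U_R$ with separator $X$ for which $C$ is the only inhabited component in~$A$. Let $T$ consist of these sets and their inverses. Each member of $T$ thus comprises all the elements of $U_R$ with a given separator and a given split.

\begin{LEM}\label{lem:graphboxes}
$T$ is a nested set of boxes.
\end{LEM}

\begin{proof}
The sets $L(X,C)$ are clearly closed under non-empty suprema and infima. To see that they are non-empty, consider the lift $a:=(C\cup X,V\sm C)$. For every $r=(A_r,B_r)\in R$ we have $X\sub A_r$ or $X\sub B_r$, since the separator of $r$ lies in~$\cN$. If $X\sub A_r$, then the separator of $a\vee r$ is contained in that of $r$, whereas $|a\vee r|\ge k$ by Lemma~\ref{lem:corner}. So $X\sub B_r$ for all $r\in R$. The lift $(a\vee y)\wedge z^*$ from Lemma~\ref{lem:lower} therefore contains $X$ in both its sides. As it has order $k$, it lies in $L(X,C)$.

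Now let $K,L\in T$ have separators $X$ and~$Y$. After inverting $K$ or $L$ if necessary, all $s=(A,B)\in K$ and $t=(A',B')\in L$ satisfy
\[ X\sub A',\qquad Y\sub B,\qquad [s]\sub[t]. \]
For $X=Y$ this is clear. For $X\ne Y$ we arrange that the inhabited components $C(X,Y)$ and $C(Y,X)$ lie in $B$ and in $A'$, respectively, and apply Lemma~\ref{lem:inhabited}(ii). The separator of $s\wedge t$ is now $(X\cap A')\cup(Y\cap A)=X$, and $[s\wedge t]=[s]$. So $s\wedge t\in K$. Similarly $s\vee t\in L$, and hence $K\preceq L$.
\end{proof}

\begin{LEM}\label{lem:tied}
If $T$ contains a twisted chain, then $G$ has two tied ends.
\end{LEM}

\begin{proof}
Let $(L_n)_{n\in\Z}$ be a twisted chain, with separators~$X_n$. Let $l<m<n$ and $(A,B)\in L_m$. The meet of $(A,B)$ with an element of $L_l$ has separator $X_l$, and its join with an element of $L_n$ has separator~$X_n$. Hence
\begin{equation}\label{eq:between}
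X_l\sub A,\qquad X_n\sub B,\qquad X_l\cap X_n\sub X_m.
\end{equation}
No three boxes in a chain have the same separator, since the middle one would have at least two inhabited components on either side. By \eqref{eq:between}, boxes with the same separator are therefore consecutive. Passing to the even indices, we may assume that the $X_n$ are distinct.

Put $C_n^+:=C(X_n,X_{n+1})$ and $C_n^-:=C(X_n,X_{n-1})$. By \eqref{eq:between}, every $(A,B)\in L_n$ has $C_n^-\sub A$ and $C_n^+\sub B$, so these components are distinct. By Lemma~\ref{lem:inhabited} they are tight, and $C^+_{n+1}\sub C^+_n$ and $C^-_{n-1}\sub C^-_n$. No vertex $v$ lies in all the $C_n^+$: otherwise, for $w\in C_0^-$, every $X_n$ with $n\ge0$ would be a minimal $v$--$w$ separator, contradicting Lemma~\ref{lem:halin}.

Pick $v_n\in C_n^+$ for $n\ge0$, and join $v_n$ to $v_{n+1}$ inside~$C_n^+$. The resulting walk visits each vertex only finitely often, so it contains a ray. The end $\omega^+$ of this ray lives in every~$C_n^+$. Similarly, an end $\omega^-\ne\omega^+$ lives in every~$C_n^-$.

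Let $Z:=\bigcap_nX_n$. A vertex that dominates both ends lies in $Z$, because each $X_n$ separates them. Conversely, every vertex in $Z$ dominates both, since it has neighbours in all the $C_n^\pm$ and any finite vertex set misses some $C_n^+$ and some~$C_m^-$. Both ends live in the same component of $G-Z$, as $C_0^-\cup(X_0\sm Z)\cup C_0^+$ is connected.

It remains to show that $G-Z$ is disconnected. By \eqref{eq:between} the finite sets $X_{-n}\cap X_n$ decrease, so we may fix $n\ge1$ with $X_{-n}\cap X_n=Z$. Let $(A,B):=\max L_{-n}$ and $(A',B'):=\min L_n$. As the chain is twisted, some vertex lies in $A\sm A'$ or in $B'\sm B$. Since $X_{-n}\sub A'$ and $X_n\sub B$, it lies in $D:=V\sm(A'\cup B)$. The neighbours of $D$ lie in
\[ A\cap B'\cap(A'\cup B)=(X_n\cap A)\cup(X_{-n}\cap B')=Z. \]
So $D$ is a non-empty union of components of $G-Z$, and it avoids $C^+_{-n}\sub B$.
\end{proof}

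\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemmas~\ref{lem:graphboxes} and~\ref{lem:tied} we may apply Lemma~\ref{lem:select} to~$T$. If two profiles in $\cQ$ are distinguished by a lift, they live in distinct components $C,C'$ of $G-X$ for some $X\in\cX$. They are then distinguished by $f(L(X,C))$. So the image of $f$ is a canonical solution for $\cQ$, and its separators lie in $\cN$ as the induction requires.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
Suppose a connected graph $H$ has two tied ends, and let $Z$ be the set of vertices dominating both. The component of $H-Z$ in which they live contains a double ray between them. Another component contains a neighbour $w$ of some $z\in Z$. As $z$ dominates both ends, we can recursively choose paths from $z$ to the double ray that avoid $w$, are disjoint except for $z$, and end alternately in its two tails. So $H$ contains a subdivision of~$F$. The forward implication thus follows from Theorem~\ref{thm:graphs}.

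For the converse it suffices to show that the profiles of the two ends of $F$ have no canonical tree of tangles. Let $(x_n)_{n\in\Z}$ be the double ray and $w$ the leaf. Up to inversion and automorphisms, the only separation that distinguishes the ends efficiently is
\[ \bigl(\{z,w\}\cup\{x_n\mid n\le0\},\ \{z\}\cup\{x_n\mid n\ge0\}\bigr). \]
It crosses its image under the automorphism $x_n\mapsto x_{1-n}$.
\end{proof}

\section{Trees of tangles for principal profiles}\label{sec:principal}

We now prove Theorem~\ref{thm:principal}. By Section~\ref{sec:classes} we have to find a solution for a given $k$-class~$\cQ$. This cannot be done by adding lifts greedily.

\begin{EX}
Let $E$ be a circle. For $A\sub E$ and a finite set $Y\sub E$, count the pairs of consecutive points of $Y$ that $A$ separates, and let the order of $A$ be the supremum of these numbers. This makes $2^E$ a limit-closed universe. Every point $x$ gives two profiles, consisting of the sets of finite order that avoid a small open arc to the left or to the right of $x$, respectively. They are not closed, but they are principal by Theorem~\ref{thm:iff} below. The separations that distinguish them efficiently are arcs, each crossed by uncountably many others. A sequence of arcs shrinking to $x$ from both sides is nested, but no nested set containing it distinguishes the two profiles at~$x$.
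\end{EX}

Crossing splits are known to form flowers, which are arranged either cyclically, as here, or with no order at all; see~\cite{CE,Elm}. Our strategy is to deal with an entire flower in one step, by adding four maximal chains. We shall not need the structure theory of flowers. The following lemma handles both types at once.

\begin{LEM}\label{lem:segment}
Let $W\sub U$ be closed under inversion and suprema. Let $p,q,b\in W$ have order at most $k$, with $p\le q$, and suppose that $[b]$ meets $[p]$ and $[q^*]$ but not $[q]\sm[p]$. Let $\cM$ be a maximal chain in
\[ M:=\{t\in W\mid p\le t\le q,\ |t|\le k\}. \]
Suppose a lift $s\in W$ distinguishes two profiles $Q,Q'\in[q]\sm[p]$ that $\cM$ does not distinguish. Then $[s]$ or $[s^*]$ is a subset of $[q]\sm[p]$ which no $[t]$ with $t\in\cM$ cuts.
\end{LEM}

\begin{proof}
All elements of $M$ are lifts, and $M$ is a box by Lemma~\ref{lem:corner} and limit-closedness. Put
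\[ \cC:=\{t\in\cM\mid Q\notin[t]\},\qquad c:=\bigvee\cC,\qquad c':=\bigwedge(\cM\sm\cC). \]
Then $p\in\cC$ and $q\in\cM\sm\cC$, and $c\le c'$. By maximality, $\cM$ contains all $t\in M$ with $c\le t\le c'$. The main task is to show that $Q\notin[c]$. Suppose that $Q\in[c]$, and hence $Q'\in[c]$.

\emph{Step 1: there are $u,u'\in M$ with $Q\in[u]\sm[u']$ and $Q'\in[u']\sm[u]$.}
Say $Q\in[s]$ and $Q'\notin[s]$. Then $|s\wedge c|\ge k$, so by \eqref{eq:lsc} some $t_0\in\cC$ has $|s\wedge t_0|\ge k$. Hence $s_0:=s\vee t_0$ has order at most~$k$. For each $t\in\cC$ the set $[s_0]\cup[t]$ contains $Q$ but not $Q'$, so $|s_0\wedge t|\le k$. By \eqref{eq:lsc}, $u:=s_0\wedge c$ has order at most~$k$. As $t_0\le u\le c$, it lies in $M$, and $[u]$ contains $Q$ but not~$Q'$. We obtain $u'$ from $s^*$ in the same way. Put $e:=u\wedge u'\in M\cap Q$.

For $v,w\in M$ let $\delta(v,w):=w\wedge v^*\wedge b^*$. Since $[v]\cap[b]$ is proper, $|v\vee b|\le k$. The non-empty set $[w]\cup[(v\vee b)^*]$ avoids $[b]\cap[q^*]$, so it is proper. Therefore
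\[ |\delta(v,w)|\le k\quad\text{and}\quad[\delta(v,w)]=[w]\sm([v]\cup[b])=[w]\sm[v]. \]

\emph{Step 2: if $v,w\in M$ and $e\le v\le w\le u$, then $e\vee\delta(v,w)\in M$.}
Let $d:=\delta(v,w\vee u')$. The set $[u']\cap[d]$ contains $Q'$ but not $Q$, so $u'\vee d$ has order at most $k$ and lies in~$M$. Hence $M$ also contains
\[ w\wedge(u'\vee d)=(w\wedge u')\vee(w\wedge d)=e\vee\delta(v,w). \]

\emph{Step 3: a contradiction.}
Let $\Sigma$ be the set of all $z\in Q$ with $z\le u$ and $e\vee z\in M$. Choose an inclusion-maximal star $\sigma\sub\Sigma$. For finite $\tau\sub\sigma$ the separations $e\vee\bigvee\tau$ lie in $M$, and hence in~$Q$. So $v:=e\vee\bigvee\sigma\le u$ lies in $M$, and it lies in $Q$ because $Q$ is principal.

For $t\in\cC$ put $w_t:=v\vee(u\wedge t)\in M\cap Q$. By Step~2 we have $\delta(v,w_t)\in\Sigma$. As $\delta(v,w_t)\le v^*$, adding it to $\sigma$ gives a star. It thus lies in $\sigma$, and so $\delta(v,w_t)\le v$. Now let $w:=v\vee(u\wedge c)\in M$. By the distributive law,
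\[ \delta(v,w)=\bigvee_{t\in\cC}\delta(v,w_t)\le v. \]
But $Q\in[w]\sm[v]=[\delta(v,w)]$, a contradiction.

So $Q,Q'\notin[c]$. The same argument for $q^*\le p^*$ and the inverted chain shows that $Q,Q'\in[c']$. The set $[c']\sm[c]$ lies in $[q]\sm[p]$ and is cut by no $[t]$ with $t\in\cM$, so it suffices to show that it contains $[s]$ or~$[s^*]$.

If it does not, then both $[s]$ and $[s^*]$ meet $[c]\cup[c'^*]$. As $[c]$ and $[c'^*]$ are non-empty, we may assume, after inverting $s$ if necessary, that $[s]$ meets $[c]$ and $[s^*]$ meets~$[c'^*]$. Two applications of Lemma~\ref{lem:corner} show that $(s\vee c)\wedge c'$ has order at most~$k$. It lies between $c$ and $c'$, and hence in~$\cM$. But it distinguishes $Q$ and $Q'$, contrary to our assumption.
\end{proof}

The \emph{cells} of a set $N$ of lifts are the maximal subsets of $\cQ$ that no $[t]$ with $t\in N$ cuts. Call a nested set $N\sub U_R$ of lifts \emph{good} if it is closed under inversion and
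\begin{enumerate}[label=(G\arabic*),nosep]
\item distinct elements of $N$ have distinct splits;
\item no split that cuts a cell of $N$ crosses any $[t]$ with $t\in N$.
\end{enumerate}
Good sets do not obstruct the lifts we still need:

\begin{LEM}\label{lem:free}
Let $N$ be good, let $\Pi$ be one of its cells, and put $O:=\{t\in N\mid[t]\cap\Pi=\emptyset\}$. Call a split \emph{free} if it cuts $\Pi$ or crosses a split that cuts~$\Pi$. Then every free split has a lift in $U_{R\cup O}$.
\end{LEM}

\begin{proof}
We first show that no free split cuts any $[t]$ with $t\in O$. A split $\alpha$ that cuts $\Pi$ cuts $[t^*]$, so by (G2) it does not cut~$[t]$. Now let $\beta$ cross such an $\alpha$ without cutting~$\Pi$. Taking complements, we may assume that $[t]\sub\alpha$ and $\beta\cap\Pi=\emptyset$. By Lemma~\ref{lem:corner}, $\alpha\sm\beta$ is a split. It cuts $\Pi$, so it does not cut~$[t]$. Hence neither does~$\beta$.

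Let $\beta$ be free. By Lemma~\ref{lem:lower} it has a lift $b\in U_R$. Consider an element $c$ of the star $\hat O$ from Lemma~\ref{lem:star}, and a chain $\cC\sub O$ with supremum~$c$. We claim that $\beta$ does not cut~$[c]$.

The splits $[t]$ with $t\in\cC$ all lie in $\beta$ or all lie in its complement; say they lie in~$\beta$. Suppose that $[c]\not\sub\beta$. Then $\cC$ has no greatest element, and $|b^*\wedge c|\ge k$. By \eqref{eq:lsc}, some $t_0\in\cC$ has $|b^*\wedge t_0|\ge k$, and hence $|b\wedge t_0^*|\le k$. Choose $t_1>t_0$ in~$\cC$. By (G1) we have $[t_0]\subsetneq[t_1]$, so $\beta':=\beta\sm[t_0]$ is a split that cuts~$[t_1]$. However, $\beta'$ is free. Indeed, if $\beta$ cuts $\Pi$, then so does~$\beta'$. If $\beta$ crosses a split $\alpha$ that cuts $\Pi$, then $[t_1]$ lies in $\beta\cap\alpha$ or in $\beta\sm\alpha$, and so $\beta'$ still crosses~$\alpha$. This contradicts the first paragraph and proves the claim.

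Let $\sigma:=\{c\in\hat O\mid[c]\sub\beta\}$. The sets $[c]$ with $c\in\hat O$ are non-empty, so Lemma~\ref{lem:corner} supplies the bound on orders needed in Lemma~\ref{lem:absorb}. The latter shows first that $b':=b\vee\bigvee\sigma$ is a lift of $\beta$, and then that $b'^*\vee\bigvee(\hat O\sm\sigma)$ is a lift of its complement. The inverse of this last separation lies in $U_O$, as $\hat O$ is a star. It lies in $U_R$, as $b$ and the elements of $O$ do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
The empty set is good, and so is the union of any chain of good sets. Let $N$ be a maximal good set. We show that no split cuts a cell of $N$, so that $N$ is a solution for~$\cQ$.

Suppose a split $\alpha$ cuts a cell~$\Pi$. Let $O$ be as in Lemma~\ref{lem:free} and put $W:=U_{R\cup O}$. Every element of $W$ is nested with $N$, and $\alpha$ has a lift $a\in W$. If $\alpha$ crosses no split, then $N\cup\{a,a^*\}$ is good, a contradiction. So $\alpha$ crosses some split, and this too has a lift $b\in W$.

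For $x\in\{a,a^*\}$ and $y\in\{b,b^*\}$, the hypothesis of Lemma~\ref{lem:segment} holds for $p=x\wedge y^*$ and $q=x$, with $y^*$ in the role of~$b$. Here $[q]\sm[p]=[x]\cap[y]$. Choose a maximal chain $\cM_{x,y}$ as in that lemma, and let
\[ S_{x,y}:=\{t\wedge y\mid t\in\cM_{x,y},\ [t]\cap[y]\ne\emptyset\}. \]
Since $[t]\cup[y]$ avoids $[x^*]\cap[y^*]$, this is a chain of lifts in~$W$. Its greatest element is $x\wedge y$. These four greatest elements form a star, so the union $S$ of the four chains is nested. Hence so is $N\cup S$.

We check (G2) for $N\cup S$. Let $\gamma$ be a split that separates two profiles $Q,Q'$ in a cell of $N\cup S$. As $N$ is good, $\gamma$ crosses no $[t]$ with $t\in N$. It remains to show that $\gamma$ crosses no $[s]$ with $s\in S$.

If $Q,Q'\notin\Pi$, then $Q,Q'\in[t]$ for some $t\in O$. As $\gamma$ cuts $[t]$ without crossing it, $\gamma$ or its complement lies in~$[t]$. No $[s]$ with $s\in S\sub U_O$ cuts $[t]$, so none crosses~$\gamma$.

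If $Q,Q'\in\Pi$, then $\gamma$ has a lift in $W$ by Lemma~\ref{lem:free}. Since $S$ does not distinguish $Q$ and $Q'$, they lie in the same set $[x]\cap[y]$ and are not distinguished by~$\cM_{x,y}$. By Lemma~\ref{lem:segment}, $\gamma$ or its complement is a subset of $[x]\cap[y]$ that no $[t]$ with $t\in\cM_{x,y}$ cuts. This subset is cut by no $[s]$ with $s\in S$, so again none of these crosses~$\gamma$.

Now, for each complementary pair of splits that is induced by $S$ but not by $N$, add to $N$ one element of $S$ inducing it, and its inverse. The resulting set is good. It is larger than $N$, because $\Pi$ meets at least two of the four sets $[x\wedge y]$. This contradicts the maximality of~$N$.
\end{proof}

\section{Application to matroids and connectivity systems}\label{sec:matroids}

A \emph{connectivity system} is a set $E$ with an order function $\lambda$ that makes $2^E$, with complementation, a limit-closed universe~\cite{Elm}. Examples are given by arbitrary matroids, and by the edge cuts or the cut-rank of an arbitrary graph. A \emph{tangle} is a profile that contains no complement of a singleton and no three sets covering~$E$.

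All profiles of a connectivity system are robust. Indeed, let $s\in P$. If $s\vee t$ and $s\vee t^*$ have order less than $|s|$ and are not in $P$, then $P$ contains their complements and hence their union $s^*$, which is impossible. So Theorem~\ref{thm:principal} applies to every set of principal profiles.

That ultrafilters can obstruct trees of tangles was shown for graphs by Elm and Kurkofka~\cite{EK}. In connectivity systems they are the only obstruction:

\begin{THM}\label{thm:iff}
The following are equivalent for a connectivity system $(E,\lambda)$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every profile is principal.
\item Every tangle is principal.
\item The set of all tangles has a tree of tangles.
\item There is no infinite family of disjoint non-empty subsets of $E$ all of whose unions have finite order.
\end{enumerate}
\end{THM}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:principal}.

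(iii)$\Rightarrow$(iv). Suppose $E_0,E_1,\dots$ is such a family, and pick $e_n\in E_n$. Let $N$ be a tree of tangles for the set of all tangles. Taking complements, we may assume that no set in $N$ contains~$e_0$. Any two sets in $N$ are then disjoint or comparable. Colour a triple $0<i<j<l$ red if some set in $N$ contains $e_i$ and $e_j$ but not $e_l$, and blue otherwise. By Ramsey's theorem there is an infinite monochromatic set~$I$.

Every $A\in N$ contains almost all or almost none of the $e_n$ with $n\in I$. Otherwise $I$ would contain a red triple, and also a triple $i<j<l$ with $e_i\notin A$ and $e_j,e_l\in A$. The latter is blue, since a set witnessing that it is red would cross~$A$.

Partition $I$ into infinite sets $I_1$ and~$I_2$. For $j=1,2$ choose a free ultrafilter on $E$ that contains $\{e_n\mid n\in I_j\}$. The sets of finite order outside this ultrafilter form a tangle~$P_j$. Then $P_1$ and $P_2$ are distinguished by $\bigcup_{n\in I_1}E_n$ but not by $N$, a contradiction.

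(iv)$\Rightarrow$(i). Let $a$ and $\sigma$ be as in the definition of a principal profile, and let $m$ bound the orders of the finite joins. By limit-closedness, $\lambda(a\cup\bigcup\tau)\le m$ for every $\tau\sub\sigma$. By submodularity, all unions of the disjoint sets $t\sm a$ with $t\in\sigma$ then have order at most~$2m$. By (iv), only finitely many of these sets are non-empty. So $a\cup\bigcup\sigma$ is one of the finite joins, and it lies in the profile.
\end{proof}

Corollary~\ref{cor:matroids} is the case of Theorems~\ref{thm:principal} and~\ref{thm:iff} in which $\lambda$ is the connectivity function of a matroid.

\end{document}
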